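# On cancellation and factorization of generic extensions in Lusztig's nilpotent varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud and Lapid defined a product $*$ on the irreducible components of Lusztig's nilpotent varieties. They proved that a rigid factor can be cancelled and asked about non-rigid factors. We show, for any quiver without loops, that multiplication by an *arbitrary* component is injective on the pseudorigid components, a class containing the rigid ones. We also describe all factorizations of a component, with no rigidity assumption. As an application, the socle of a parabolic induction for $p$-adic $\mathrm{GL}_n$ determines a rigid inducing factor once the other factor is known. The cancellation question in full generality remains open.

## 1. Introduction

Let $Q$ be a finite quiver without loops, and let $\mathrm{Comp}$ be the set of irreducible components of its nilpotent varieties. Their points are modules over the preprojective algebra $\Pi$. In [AL], Aizenbud and Lapid attach to $X,Y\in\mathrm{Comp}$ a component $Y*X$, whose general point is the middle term of a general extension
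$$0\to x\to z\to y\to 0,\qquad x\in X,\ y\in Y.$$
This product extends the crystal operators of [Lu1, KS].

A component is *rigid* if it has an open orbit. For rigid $D$, [AL, Proposition 5.1] proves two things.

- The maps $C\mapsto D*C$ and $C\mapsto C*D$ are injective.
- A component has the form $D*C$ exactly when its general module has the rigid module of $D$ as a quotient.

Both proofs work with the space of maps to one fixed module, which is unavailable when the modules in $D$ have moduli. Whether such $D$ can be cancelled is left open in [AL, §5]. Apart from the rigid case, the closest earlier result is the unique factorization along a torsion pair of Baumann–Kamnitzer–Tingley [BKT, Theorem 4.4], where $\operatorname{Hom}(x,y)=0$.

This paper treats arbitrary $D$, with no condition on $\operatorname{Hom}(x,y)$.

### 1.1. Main results

Call $C$ *pseudorigid* (cf. [LS]) if $\operatorname{Ext}^1(x,x')=0$ for some $x,x'\in C$. Rigid components are pseudorigid, and so is Leclerc's non-rigid component in type $A_5$ [LM1, Example 2.3]. For a module $R$, let $\hom(C,R)$ be the minimum of $\dim\operatorname{Hom}(x,R)$ over $x\in C$.

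**Theorem 1.1.** *Let $D,C,C'\in\mathrm{Comp}$, with $C$ pseudorigid.*

1. *If $D*C=D*C'$, then $\hom(C,R)\le\hom(C',R)$ for every module $R$.*
2. *If $C'$ is also pseudorigid, then each of the equations $D*C=D*C'$ and $C*D=C'*D$ implies $C=C'$.*

This is proved in §4. It is a partial answer to the question of Aizenbud and Lapid. The cancelled factor $D$ is unrestricted, but we do not know whether (2) holds without the hypothesis on $C$ and $C'$.

Our second result extends the divisibility criterion to all components. In simplified form it reads as follows.

**Theorem 1.2.** *The factorizations $Z=Y*X$ of a component $Z$ are in bijection with the irreducible families of submodules of a general $z\in Z$ along which the quiver Grassmannian of $z$ is generically reduced.*

The precise statement is Theorem 3.2.

### 1.2. Motivation: socles of parabolic inductions

Let $Q$ be of type $A$, and fix a cuspidal line for the general linear groups over a non-archimedean local field. Zelevinsky's classification gives a bijection $C\mapsto\pi(C)$ from components to irreducible representations supported on this line. Lapid and Mínguez conjecture that $\pi(C*D)$ embeds in $\pi(C)\times\pi(D)$ [LM1, Conjecture 5.1]. After the special cases in [LM1, LM2], Droschl [Dr, Theorem 1] proved
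$$\operatorname{soc}\big(\pi(C)\times\pi(D)\big)=\pi(C*D)\qquad\text{for $C$ rigid and $D$ arbitrary.}$$
Combined with Theorem 1.1(2), this gives:

**Corollary 1.3.** *Let $\sigma$ be any irreducible representation supported on the cuspidal line, and let $C,C'$ be rigid. If $\operatorname{soc}(\pi(C)\times\sigma)\cong\operatorname{soc}(\pi(C')\times\sigma)$, then $C=C'$.*

The cancellation theorem of Kang–Kashiwara–Kim–Oh ([KKKO, Corollary 3.7], see [LM2, Theorem 2.3]) assumes that $\sigma\times\sigma$ is irreducible. Corollary 1.3 makes no such assumption on $\sigma$.

### 1.3. Outline of the paper

In §2 we collect the facts needed from [AL]. In §3 we prove the factorization criterion by reversing a dimension count like that of [AL, Theorem 3.1], and deduce that the numbers $\hom(C,R)$ determine $C$.

In §4 we prove an inequality for triple products and apply it to high powers of $C$. Passing to high powers of a rigid factor is a device of [LM2] and [Dr]. The fibre product in Proposition 4.1 plays the role of the three-factor argument in [KKKO].

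Appendix A gives a cancellation statement for dual canonical bases in which neither factor needs to be real.

### 1.4. General notations

We work over an algebraically closed field of any characteristic. Modules are finite-dimensional $\Pi$-modules, and $\hom$ and $\operatorname{ext}$ denote the dimensions of $\operatorname{Hom}_\Pi$ and $\operatorname{Ext}^1_\Pi$. When an argument is a component, we take the minimum over its points. By semicontinuity, the minimum is attained on a dense open set.

## 2. Preliminaries

### 2.1. Nilpotent varieties

Let $I$ be the set of vertices of $Q$. For dimension vectors $e,f$, put
$$e\cdot f=\sum_{i\in I}e_if_i,\qquad (e,f)=2\,e\cdot f-\sum_{i\to j}(e_if_j+e_jf_i),$$
where the last sum runs over the arrows of $Q$. Let $\Lambda_d$ be the variety of nilpotent module structures on a graded space $V_d$ of dimension vector $d$. The connected group $G_d=\prod_i\mathrm{GL}_{d_i}$ acts on it.

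By [Lu1, §12], $\Lambda_d$ has pure dimension $d\cdot d-\tfrac12(d,d)$. Hence
$$\dim\Lambda_{e+f}=\dim\Lambda_e+\dim\Lambda_f+2\,e\cdot f-(e,f).\tag{2.1}$$
For $x\in\Lambda_e$ and $y\in\Lambda_f$, Crawley-Boevey's formula [CB, Lemma 1] states
$$\operatorname{ext}(y,x)=\hom(x,y)+\hom(y,x)-(e,f).\tag{2.2}$$

Let $E(y,x)$ be the vector space of block triangular module structures on $V_e\oplus V_f$ with submodule $x$ and quotient $y$. All of them are nilpotent. There is an exact sequence
$$0\to\operatorname{Hom}(y,x)\to\bigoplus_i\operatorname{Lin}(V_{f,i},V_{e,i})\to E(y,x)\to\operatorname{Ext}^1(y,x)\to0,$$
so (2.2) gives
$$\dim E(y,x)=\hom(x,y)+e\cdot f-(e,f).\tag{2.3}$$
The space $E(y,x)$ is cut out by linear equations depending algebraically on $(y,x)$. These spaces therefore form a vector bundle over any subvariety on which $\hom(x,y)$ is constant.

### 2.2. Generic extensions

For $X,Y\in\mathrm{Comp}$, let $\mathcal U(Y,X)\subset Y\times X$ be the open set where $\operatorname{ext}(y,x)$ is minimal. By (2.2), $\hom(x,y)$ is minimal there too. Let $\mathcal E(Y,X)\to\mathcal U(Y,X)$ be the vector bundle with fibres $E(y,x)$. By definition, $Y*X$ is the closure of the set of modules isomorphic to a point of $\mathcal E(Y,X)$.

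We use the following results of [AL].

- **(P1)** $Y*X$ is an irreducible component (Theorem 3.1).
- **(P2)** If $\operatorname{ext}(Y,X)=0$, then the modules isomorphic to $y\oplus x$, with $y\in Y$ and $x\in X$, are dense in $Y*X$ (Corollary 3.3).
- **(P3)** If $\operatorname{ext}(B,A)=0$, then $(D*B)*A=D*(B*A)$ for every $D$ (Corollary 7.4).
- **(P4)** Duality of modules induces an involution $X\mapsto X^\vee$ of $\mathrm{Comp}$, and $(Y*X)^\vee=X^\vee*Y^\vee$ (§3).

By the definition of $Y*X$, any nonempty invariant open subset of it contains the general point of the irreducible variety $\mathcal E(Y,X)$. We use this without further comment.

### 2.3. Powers of a pseudorigid component

Let $C$ be pseudorigid. A general tuple $(x_1,\dots,x_n)\in C^n$ has $\operatorname{Ext}^1(x_k,x_l)=0$ for all $k\ne l$. By (P2) and induction, the modules isomorphic to such sums $x_1\oplus\dots\oplus x_n$ are dense in a component $nC$, and
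$$\operatorname{ext}(C,nC)=0,\qquad C*nC=(n+1)C,\qquad \hom(nC,R)=n\hom(C,R).\tag{2.4}$$
Here $0C$ is the component of the zero module.

## 3. Factorizations and families of submodules

### 3.1. The factorization criterion

Fix $d=e+f$. For $z\in\Lambda_d$, let $\mathrm{Gr}_e(z)$ be the scheme of submodules of dimension vector $e$. Its tangent space at $U$ is $\operatorname{Hom}(U,z/U)$. Consider the variety
$$\mathcal F=\{(z,U)\mid z\in\Lambda_d,\ U\in\mathrm{Gr}_e(z)\}.$$
For a component $Z\subset\Lambda_d$, let $\mathcal F|_Z$ be the part of $\mathcal F$ lying over $Z$.

**Definition 3.1.** An *$e$-family on $Z$* is an irreducible component $\mathcal W$ of $\mathcal F|_Z$ that dominates $Z$. It is *reduced* if
$$\hom(U,z/U)=\dim\mathcal W-\dim Z\qquad\text{for general }(z,U)\in\mathcal W.$$
Equivalently, $\mathrm{Gr}_e(z)$ is smooth at $U$ for general $(z,U)\in\mathcal W$.

For a $G_f\times G_e$-stable locally closed subset $B\subset\Lambda_f\times\Lambda_e$, let $\mathcal F_B\subset\mathcal F$ consist of the $(z,U)$ such that $(z/U,U)$ is isomorphic to a point of $B$.

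**Theorem 3.2.** *Let $Z$ be a component of $\Lambda_d$. The rule $(Y,X)\mapsto\overline{\mathcal F_{\mathcal U(Y,X)}}$ is a bijection*
$$\{(Y,X)\mid Y\subset\Lambda_f,\ X\subset\Lambda_e\text{ components},\ Y*X=Z\}\ \longrightarrow\ \{\text{reduced $e$-families on }Z\}.$$

*Proof.* Suppose $B$ is irreducible and $\hom(x,y)=h$ for all $(y,x)\in B$. Then $\mathcal F_B$ is a homogeneous fibre bundle over the Grassmannian of graded subspaces of $V_d$, which has dimension $e\cdot f$. Its fibre is the vector bundle over $B$ with fibres $E(y,x)$. So $\mathcal F_B$ is irreducible, and (2.1) and (2.3) give
$$\dim\mathcal F_B=\dim\Lambda_d+h-\operatorname{codim}B.\tag{3.1}$$

Suppose $Y*X=Z$, and take $B=\mathcal U(Y,X)$. Then $\mathcal F_B$ lies over $Z$, dominates $Z$, and has dimension $\dim Z+h$. At any point $(z,U)$ of $\mathcal F_B$, the local dimension of $\mathcal F|_Z$ is at most
$$\dim Z+\dim T_U\mathrm{Gr}_e(z)=\dim Z+h.$$
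Hence $\overline{\mathcal F_B}$ is a component of $\mathcal F|_Z$, and it is reduced. It determines $\overline B=Y\times X$, so the rule is well defined and injective.

Conversely, let $\mathcal W$ be a reduced $e$-family. It is $G_d$-stable because $G_d$ is connected. Its fibre over the subspace $V_e$ is irreducible, since the stabilizer of $V_e$ is connected. Send each point of this fibre to its pair of diagonal blocks, and take the closure of the image in $\Lambda_f\times\Lambda_e$. Let $B$ be the open subset of this closure where $\hom(x,y)$ takes its minimal value $h$.

A dense open subset of $\mathcal W$ lies in $\mathcal F_B$. Reducedness and (3.1) now give
$$\dim\Lambda_d+h=\dim\mathcal W\le\dim\mathcal F_B=\dim\Lambda_d+h-\operatorname{codim}B.$$
Therefore $\operatorname{codim}B=0$ and $\mathcal W=\overline{\mathcal F_B}$. It follows that $\overline B=Y\times X$ for two components $Y$ and $X$, and that $\mathcal U(Y,X)$ is dense in $B$. Thus $\mathcal W=\overline{\mathcal F_{\mathcal U(Y,X)}}$. Since $\mathcal W$ dominates $Z$, we get $Y*X=Z$. ∎

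**Example 3.3.** Reducedness cannot be dropped. Let $C$ be Leclerc's component in type $A_5$. By [LM1, Example 2.3], a general $x\in C$ fits into an exact sequence
$$0\to x\to P(2)\oplus P(4)\to x\to0,$$
where $P(i)$ is the indecomposable projective at $i$. So the rigid module $P(2)\oplus P(4)$ has submodules that are general in $C$, with quotients that are general in $C$. Its component is nevertheless different from $C*C=2C$. The submodule and the quotient are each general, but the pair is not.

### 3.2. Separating components

The next statement expresses the string parametrization of [Lu1, KS] in terms of Hom spaces. We include a proof for completeness.

**Proposition 3.4.** *Let $C,C'$ be components of $\Lambda_d$. If $\hom(C,R)=\hom(C',R)$ for every module $R$, then $C=C'$.*

*Proof.* Let $\epsilon_i\in\Pi$ be the idempotent at $i$, and put $J_i=\Pi(1-\epsilon_i)\Pi$. Then $J_i^2=J_i$. As $Q$ has no loops, $J_i$ contains every arrow. Hence every product $J=J_{i_k}\cdots J_{i_1}$ has finite codimension in $\Pi$.

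For the dual $R_J$ of the right module $\Pi/J$, we have $\operatorname{Hom}(x,R_J)\cong(x/Jx)^*$. Let $m_J(C)$ be the value of $\dim Jx$ at a general $x\in C$. The hypothesis gives $m_J(C)=m_J(C')$ for all such $J$. We show by induction on $\sum_i d_i$ that these equalities force $C=C'$.

Assume $d\neq0$. Every nonzero nilpotent module has a simple quotient concentrated at one vertex. Since $C$ is irreducible, there is a vertex $i$ with
$$n:=\dim V_d-m_{J_i}(C)>0.$$
Consider the pairs $(x,J_ix)$ for general $x\in C$. Because $J_i^2=J_i$, we have $\operatorname{Hom}(J_ix,x/J_ix)=0$. So $J_ix$ is an isolated reduced point of its quiver Grassmannian, and these pairs are dense in a reduced family on $C$.

By Theorem 3.2, $C=S*C_0$, where $S$ is the unique component whose modules are $n$-dimensional and concentrated at $i$. Moreover $J_ix$ is general in $C_0$ when $x$ is general in $C$. Hence $m_J(C_0)=m_{JJ_i}(C)$ for every $J$.

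In the same way $C'=S*C_0'$, with the same $S$ and with $m_J(C_0')=m_{JJ_i}(C')$. By induction $C_0=C_0'$, and so $C=C'$. ∎

## 4. Cancellation

### 4.1. An inequality for triple products

The product $*$ is neither associative nor commutative. The following inequality still lets us remove the middle factor of a triple product, at a cost that does not depend on the outer factors.

**Proposition 4.1.** *For all $D,A,B\in\mathrm{Comp}$ and every module $R$,*
$$\hom\big((D*B)*A,\,R\big)\ \le\ \hom(D*A,R)+\hom(B,R).$$

*Proof.* Let $\mathcal P=\mathcal E(D,A)\times_D\mathcal E(D,B)$. A point of $\mathcal P$ is a pair of extensions with the same quotient,
$$0\to a\to w\to y\to0,\qquad 0\to b\to z\to y\to0.$$
The variety $\mathcal P$ is a vector bundle over a nonempty open subset of $D\times A\times B$. It is therefore irreducible, and its projections to $\mathcal E(D,A)$ and to $\mathcal E(D,B)\times A$ are dominant.

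Consequently each of the following conditions defines a nonempty open subset of $\mathcal P$:

- (i) $\hom(w,R)=\hom(D*A,R)$;
- (ii) $\hom(b,R)=\hom(B,R)$;
- (iii) $(z,a)\in\mathcal U(D*B,A)$.

For (iii), note that the pairs isomorphic to points of $\mathcal E(D,B)\times A$ are dense in $(D*B)\times A$, and that $\mathcal U(D*B,A)$ is open and invariant.

Choose a point satisfying all three conditions, and form the fibre product of modules $u=w\times_y z$. Its two projections give exact sequences
$$0\to a\to u\to z\to0,\qquad 0\to b\to u\to w\to0.$$
The first sequence and (iii) show that $u$ is isomorphic to a point of $(D*B)*A$. The second sequence, with (i) and (ii), then gives
$$\hom\big((D*B)*A,R\big)\le\hom(u,R)\le\hom(w,R)+\hom(b,R)=\hom(D*A,R)+\hom(B,R).\qquad∎$$

We also need a bound in the other direction.

**Lemma 4.2.** *For all $D,A\in\mathrm{Comp}$ and every module $R$,*
$$\hom(D*A,R)\ge\hom(A,R)-\operatorname{ext}(D,R).$$

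*Proof.* Take a general point $0\to a\to w\to y\to0$ of $\mathcal E(D,A)$, so that all three dimensions take their minimal values. The claim follows from the exact sequence
$$\operatorname{Hom}(w,R)\to\operatorname{Hom}(a,R)\to\operatorname{Ext}^1(y,R).\qquad∎$$

### 4.2. Proof of Theorem 1.1

Assume that $C$ is pseudorigid and $D*C=D*C'$. Fix a module $R$ and put $h_n=\hom(D*nC,R)$. By (2.4) and (P3),
$$D*(n+1)C=D*(C*nC)=(D*C)*nC=(D*C')*nC.$$
Proposition 4.1, with $A=nC$ and $B=C'$, gives
$$h_{n+1}\le h_n+\hom(C',R)\qquad(n\ge0).$$
Summing these inequalities, and using Lemma 4.2 and (2.4), we obtain
$$n\hom(C,R)-\operatorname{ext}(D,R)\ \le\ h_n\ \le\ \hom(D,R)+n\hom(C',R).$$
Divide by $n$ and let $n\to\infty$. This proves (1).

Suppose that $C'$ is pseudorigid too. Exchanging $C$ and $C'$ in (1) shows that $\hom(C,R)=\hom(C',R)$ for every $R$. The two components have the same dimension vector, so $C=C'$ by Proposition 3.4.

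Finally, if $C*D=C'*D$, then $D^\vee*C^\vee=D^\vee*C'^\vee$ by (P4). Duality preserves pseudorigidity, so the case just treated gives $C^\vee=C'^\vee$. This proves (2). ∎

**Remark 4.3.** Pseudorigidity enters only through the existence of components $nC$ satisfying (2.4). By Theorem 3.2 and (P4), the unrestricted cancellation question is equivalent to the following one. If two reduced families on the same component have quotients that are general in the same component $D$, must the families coincide?

## Appendix A. A cancellation statement for dual canonical bases

This appendix is independent of the rest of the paper. We allow any symmetrizable Cartan datum and arbitrary basis vectors, at the price of an integrality condition on their products.

Let $\mathbf f$ be Lusztig's algebra over $\mathbb Q(v)$, with its symmetric form $(\ ,\ )$ and twisted coproduct $r$ [Lu2, §1.2]. Here $\nu\cdot\nu'$ denotes the pairing of the Cartan datum. We have $(x,yz)=(r(x),y\otimes z)$, and $r$ is multiplicative for the product
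$$(x_1\otimes x_2)(y_1\otimes y_2)=v^{|x_2|\cdot|y_1|}\,x_1y_1\otimes x_2y_2.$$
The Gram matrix of the canonical basis is congruent to the identity modulo $v^{-1}\mathbb Z[[v^{-1}]]$ [Lu2, Chapter 14]. The same therefore holds for the dual basis $\mathbf B^*$. Let $\mathcal L$ be the span of $\mathbf B^*$ over $\mathbb Q(v)\cap\mathbb Q[[v^{-1}]]$.

**Proposition A.1.** *Let $w\in\mathbf B^*$. As $b$ runs over the elements of $\mathbf B^*$ with $bw\in\mathcal L$, the classes of $bw$ in $\mathcal L/v^{-1}\mathcal L$ are linearly independent.*

The proof is a quantum version of Bombieri's inequality for products of polynomials [BBEM].

*Proof.* Order $\mathbb Q(v)$ by the sign of the leading coefficient at $v=\infty$. By the property of the Gram matrix, the forms on $\mathbf f$ and $\mathbf f\otimes\mathbf f$ are positive definite.

Let $u\in\mathbf f$ be homogeneous. Write $r(u)=\sum u_1\otimes u_2$ and $r(w)=\sum w_1\otimes w_2$ with homogeneous factors, and use primes for second copies of these sums. Then
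$$\begin{aligned}(uw,uw)&=\sum v^{|u_2|\cdot|w_1|}(u_1w_1,u)(u_2w_2,w)\\&=\sum v^{|u_2|\cdot|w_1|}(u_1,u_1')(w_1,u_2')(u_2,w_1')(w_2,w_2').\end{aligned}$$
A term vanishes unless $|u_2|=|w_1|$. Putting $\Psi_\nu=\sum_{|u_2|=\nu}(u_2,w_1)\,u_1\otimes w_2$, we get
$$(uw,uw)=\sum_\nu v^{\nu\cdot\nu}(\Psi_\nu,\Psi_\nu)\ \ge\ (\Psi_0,\Psi_0)=(u,u)(w,w).\tag{A.1}$$

Suppose there were a nontrivial relation among the classes. We may take it homogeneous, so that $u=\sum c_b\,b\ne0$, with $c_b\in\mathbb Q$, satisfies $uw\in v^{-1}\mathcal L$. Then the left side of (A.1) vanishes at $v=\infty$. The right side takes the value $\sum c_b^2>0$ there, a contradiction. ∎
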